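# A short proof of Kurt's theorems on the maximum and entropic repulsion of the four-dimensional membrane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurt found the leading order of the maximum of the membrane model in dimension four, and the logarithmic asymptotics of the probability that the field is positive on a macroscopic region. We give a short proof of both theorems. Its main step applies Gaussian concentration once, to the distance from the field to the hard-wall event. The proof needs no elliptic regularity theory, Markov property, second-moment estimate or capacity duality. The same step also identifies the macroscopic shape of the conditioned field.

## 1. Introduction

### 1.1 The model and the theorem

Let $V=[-1,1]^4$ and $V_r=[-r,r]^4\cap\mathbb Z^4$. The lattice Laplacian and its continuum counterpart are

$$\Delta u(x)=\frac18\sum_{y\in\mathbb Z^4,\ |y|=1}\big(u(x+y)-u(x)\big),\qquad L=\frac18\sum_{i=1}^4\partial_i^2 .$$

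Write $\|\cdot\|_2$ for the norm of $\ell^2(\mathbb Z^4)$. Let $\mathcal H_N$ be the Euclidean space of functions $u:\mathbb Z^4\to\mathbb R$ that vanish outside $V_N$, with norm $\|u\|=\|\Delta u\|_2$. The *membrane model* $\varphi$ is the standard Gaussian vector of $\mathcal H_N$. That is, its law $P_N$ has density proportional to $e^{-\|u\|^2/2}$. Put

$$\gamma=\frac8{\pi^2},\qquad m=2\sqrt{2\gamma}.$$

Let $U$ be a nonempty open set with $C^1$ boundary and $\overline U\subset(-1,1)^4$. Let $U\subset D\subset\overline U$ and $D_N=ND\cap\mathbb Z^4$. Let $H=H_0^2(V)$ be the closure of $C_c^\infty((-1,1)^4)$ in $H^2(\mathbb R^4)$. Define

$$I(h)=\frac12\int(Lh)^2,\qquad \mathcal C(D)=\inf\{I(h):h\in H,\ h\ge1\text{ a.e. on }D\}.$$

This is the capacity $\mathcal C_V^2(D)$ of [K], where the symbol $\Delta$ is used both for the lattice operator and for its limit $L$.

By the Plancherel and Poincaré inequalities, $\|Lh\|_{L^2}$ is a Hilbert norm on $H$ equivalent to the $H^2$ norm. The constraint set is nonempty, closed and convex, and does not contain $0$. So there is a unique minimizer $h_D$, and $0<\mathcal C(D)<\infty$.

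For $a>0$ let

$$\Omega_N(a)=\{u\in\mathcal H_N:\ u\ge(a-m)\log N\text{ on }D_N\}.$$

The hard-wall event is $\Omega_N^+=\Omega_N(m)$.

**Theorem 1.**

**(a)** There is a constant $C$ such that $P_N\big(\max_{V_N}|\varphi|\ge m\log N\big)\le C/\sqrt{\log N}$ for $N\ge3$.

**(b)** For every $a>0$,

$$\lim_{N\to\infty}\frac{\log P_N(\Omega_N(a))}{(\log N)^2}=-a^2\,\mathcal C(D).$$

This contains both main theorems of [K] in full.

* **Theorem 1.3 of [K]** states that $(\log N)^{-2}\log P_N(\Omega_N^+)\to-8\gamma\,\mathcal C(D)$. This is (b) with $a=m$.
* **Theorem 1.2(a) of [K]** states that $P_N(\max_{V_N}\varphi\ge m\log N)\to0$. This follows from (a).
* **Theorem 1.2(b) of [K]** concerns $V_N^\delta=\{x:\operatorname{dist}(x,V_N^c)\ge\delta N\}$. It states that for $0<\delta<1/2$ and $0<\eta<1$ there is $c>0$ with
$$P_N\Big(\max_{V_N^\delta}\varphi\le(m-\eta)\log N\Big)\le e^{-c(\log N)^2}.$$
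Let $D$ be the ball of radius $1/2$ about the origin, so that $D_N\subset V_N^\delta$. Applying (b) to $-\varphi$ with $a=\eta$ gives the bound for large $N$. For each remaining $N$ the probability is less than $1$, so it suffices to decrease $c$.

### 1.2 Earlier work

Kurt's proof [K] has three parts. First, the covariance is compared with that of a model with different boundary conditions, using a discrete elliptic regularity bootstrap. Second, the maximum is analysed by the multiscale conditioning scheme of Bolthausen, Deuschel and Giacomin [BDG] and Daviaud [Da]. Third, the hard-wall upper bound follows from a further conditioning on mesoscopic boxes and a dual formula for the capacity.

The strongest known result on the maximum is Schweiger's convergence in law after centering [S]. It uses sharp estimates for the biharmonic Green function and the general theorem of Ding, Roy and Zeitouni [DRZ]. It does not give Theorem 1(b). Indeed, the general left-tail bound $Ce^{-c\lambda}$ of [DRZ] yields only a power of $N$ at depth $\lambda=\eta\log N$. I know of no proof of the hard-wall theorem for this model other than Kurt's.

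Recent hard-wall results treat other fields. Fels, Louidor and Wu [FLW] find the order of the second term for the planar free field. Li and Shi [LS] study a critical window for the free field in $d\ge3$. Both papers use the Markov property. Feldheim, Feldheim and Muirhead [FFM] use spectral decompositions and the convexity of the event to treat stationary fields, including the membrane model in $d\ge5$.

### 1.3 What is new

The contribution is the proof. The difficult half of Theorem 1 is the upper bound in (b), and we obtain it as follows.

Let $v$ be the smallest correction that moves $\varphi$ into $\Omega_N(a)$. Gaussian concentration gives $P_N(\Omega_N(a))\le\exp(-\frac12(E\|v\|)^2)$. In every mesoscopic box, $v$ must compensate for the minimum of $\varphi$. A function of controlled energy is nearly constant on most such boxes. Hence $Ev/\log N$ is asymptotically at least $a$ on $D$, and so its energy is asymptotically at least $a^2\mathcal C(D)$.

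This argument needs only the *expectation* of the maximum, to leading order. That follows from a lower bound on the variances of increments, which comes from one explicit test function. The three parts of Kurt's proof are therefore replaced as follows.

| In [K] | Here |
|---|---|
| Biharmonic Green functions and regularity bootstrap | Cauchy–Schwarz, Young's inequality and one test function (Lemmas 2 and 3) |
| Multiscale conditioning and counting of high points, with errors $e^{-c(\log N)^2}$ | One comparison of expectations (Lemma 4) |
| Conditioning on boxes, duality and convergence of capacities | One projection and a weak limit (Proposition 5) |

Several ingredients are classical. Comparison with a branching random walk is standard for log-correlated fields; see [BZ, DRZ]. The test function is the truncated logarithm familiar from the Moser and Adams inequalities. A version of Lemma 2(i) without the sharp constant appears in [S]. Deriving Gaussian large deviation bounds from concentration is a classical idea [Le]. The lower bound in (b) is the usual shift argument, as in [BDG, K].

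Theorem 1 is proved in Sections 2–5. Section 6 is a supplement. It finds the shape of the conditioned field, which strengthens Proposition 1.4 of [K].

### 1.4 Tools

Write $\langle z\rangle=(1+|z|^2)^{1/2}$. Besides elementary analysis, we use three textbook results.

**(T1) The simple random walk Green function** [LL, Theorem 4.3.1]. The Green function $\Gamma$ of simple random walk on $\mathbb Z^4$ satisfies $\Delta\Gamma=-\mathbf 1_{\{0\}}$ and
$$\Gamma(z)=\frac2{\pi^2}\langle z\rangle^{-2}+O(\langle z\rangle^{-3}).$$

**(T2) The Sudakov–Fernique inequality** [AT, Theorem 2.2.3]. If finite centered Gaussian families satisfy $E(X_i-X_j)^2\ge E(Y_i-Y_j)^2$ for all $i,j$, then $E\max X_i\ge E\max Y_i$.

**(T3) Gaussian concentration** [BLM, Theorem 5.6]. If $F$ is a $1$-Lipschitz function of a standard Gaussian vector, then $P(F\le EF-t)\le e^{-t^2/2}$ for $t\ge0$.

We also use three elementary facts. The expected maximum $\mu(k)$ of $k$ independent standard normal variables satisfies $\mu(k)\sim\sqrt{2\log k}$. Comparison with an integral gives

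$$\sum_{z\in V_r}\langle z\rangle^{-4}=2\pi^2\log r+O(1)\qquad(r\ge1).\tag{1}$$

Finally, since $\varphi$ is standard Gaussian, every linear functional $\Lambda$ on $\mathcal H_N$ satisfies

$$\operatorname{Var}\Lambda(\varphi)=\sup_{0\ne u\in\mathcal H_N}\frac{\Lambda(u)^2}{\|u\|^2}.\tag{2}$$

From now on $N\ge3$, and $C$ denotes a positive absolute constant that may change from line to line.

## 2. Deterministic estimates, and the proof of Theorem 1(a)

Let $\ell=\lfloor N/\log N\rfloor$. For $u\in\mathcal H_N$ define the local oscillation

$$\operatorname{osc}u(x)=\max_{y\in V_\ell}|u(x+y)-u(x)|\qquad(x\in V_N),$$

and set $\operatorname{osc}u=0$ outside $V_N$.

**Lemma 2.** For all $u\in\mathcal H_N$ and $x\in V_N$:

(i) $u(x)^2\le(\gamma\log N+C)\,\|u\|^2$;

(ii) $\|u\|_2\le CN^2\|u\|$;

(iii) $\|\operatorname{osc}u\|_2\le CN^2\|u\|/\log N$.

*Proof.* Let $g=-\Delta u$. It is supported in $V_{N+1}$, and $\|g\|_2=\|u\|$. Since $u$ has finite support, $u=\Gamma*g$. Thus, for $x\in V_N$ and $y\in\mathbb Z^4$,

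$$u(x+y)=\sum_{z\in V_{3N}}\Gamma(z+y)\,g(x-z).\tag{3}$$

By (T1) and (1),

$$\sum_{z\in V_{5N}}\Gamma(z)^2\le\frac4{\pi^4}\cdot2\pi^2\log N+C=\gamma\log N+C.\tag{4}$$

Take $y=0$ in (3). Cauchy–Schwarz and (4) give (i). Young's inequality $\|k*g\|_2\le\|k\|_1\|g\|_2$ and the bound $\sum_{V_{3N}}\Gamma\le CN^2$ give (ii).

For (iii), let $y\in V_\ell$. If $z\notin V_{4\ell}$, then $|z|\ge2|y|$, so (T1) gives $|\Gamma(z+y)-\Gamma(z)|\le C\ell\langle z\rangle^{-3}$. For the terms with $z\in V_{4\ell}$ we use Cauchy–Schwarz and (4). Hence (3) yields

$$\operatorname{osc}u(x)\le C\sqrt{\log N}\,\Big(\sum_{z\in V_{4\ell}}g(x-z)^2\Big)^{1/2}+C\ell\sum_{z\in V_{3N}}\langle z\rangle^{-3}|g(x-z)| .$$

Now take the norm $\|\cdot\|_2$ in $x$. The first term contributes $C\sqrt{\log N}\,|V_{4\ell}|^{1/2}\|g\|_2\le C\ell^2\sqrt{\log N}\,\|u\|$. The second contributes at most $C\ell N\|u\|$, by Young's inequality. Both are at most $CN^2\|u\|/\log N$. ∎

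*Proof of Theorem 1(a).* By (2) and Lemma 2(i), every $\varphi_x$ has variance at most $s^2=\gamma\log N+C$. Let $t=m\log N$. Since $m^2=8\gamma$, we have $t^2/(2s^2)\ge4\log N-C$. The Gaussian tail bound and a union bound give

$$P_N\Big(\max_{V_N}|\varphi|\ge t\Big)\le|V_N|\,\frac st\,e^{-t^2/(2s^2)}\le\frac C{\sqrt{\log N}}.\qquad∎$$

## 3. The expected maximum in a box

**Lemma 3.** Let $r\ge3$, and let $x,y\in\mathbb Z^4$ satisfy $|x-y|\ge3r$. If $x+V_r$ and $y+V_r$ lie in $V_N$, then

$$E(\varphi_x-\varphi_y)^2\ge2\gamma\log r-C.$$

*Proof.* Fix a smooth $\theta:\mathbb R\to\mathbb R$ with $\theta(s)=0$ for $s\le0$ and $\theta(s)=s$ for $s\ge1$. Set

$$f(z)=\theta\big(\log r-\log\langle z\rangle\big),\qquad z\in\mathbb R^4.$$

Then $f(0)=\log r$, and $f(z)=0$ for $|z|\ge r$. Each derivative of $\theta$ of positive order is bounded. So the derivatives of $f$ of order $k\ge1$ are $O(\langle z\rangle^{-k})$, uniformly in $r$. By Taylor's formula, $\Delta f=Lf+O(\langle z\rangle^{-4})$.

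Where $\langle z\rangle<r/e$, we have

$$Lf=-L\log\langle z\rangle=-\tfrac14\langle z\rangle^{-2}-\tfrac14\langle z\rangle^{-4}.$$

Elsewhere, $\Delta f$ is $O(r^{-2})$ and is nonzero at $O(r^4)$ lattice points. By (1),

$$\|\Delta f\|_2^2\le\frac{2\pi^2}{16}\log r+C=\gamma^{-1}\log r+C.$$

The function $u=f(\cdot-x)-f(\cdot-y)$ belongs to $\mathcal H_N$, and $u(x)-u(y)=2\log r$. The lattice Laplacians of its two terms have disjoint supports, since $3r\ge2(r+1)$. By (2),

$$E(\varphi_x-\varphi_y)^2\ge\frac{(2\log r)^2}{2(\gamma^{-1}\log r+C)}\ge2\gamma\log r-2\gamma^2C.\qquad∎$$

**Lemma 4.** As $R\to\infty$, uniformly in $N$ and $x$ with $x+V_R\subset V_N$,

$$E\max_{x+V_R}\varphi\ge(m-o(1))\log R.$$

*Proof.* Fix a large integer $q\ge9$ and put $b=2q$. Let $n$ be the largest integer with $b^{n+1}\le R$. For each word $\alpha=(\alpha_1,\dots,\alpha_n)$ with letters in $\{0,\dots,q-1\}^4$, set

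$$x_\alpha=x+\sum_{j=1}^nb^j\alpha_j.$$

Since $(q-1)\sum_{1\le j<k}b^j\le b^k/2$, all these points lie in $x+V_{R/2}$. For the same reason, if $k$ is the largest index at which two words $\alpha,\beta$ differ, then $|x_\alpha-x_\beta|\ge b^k/2$. So Lemma 3 applies with $r=b^k/6$. With an absolute constant $C_1>0$, it gives

$$E(\varphi_{x_\alpha}-\varphi_{x_\beta})^2\ge2(k\gamma\log b-C_1)\ge2k\sigma^2,\qquad\text{where }\sigma^2=\gamma\log b-C_1.$$

We take $q$ large enough that $\gamma\log b>C_1$.

Let $Z_w$ be independent standard normal variables indexed by words $w$ of length at most $n$. Define

$$Y_\alpha=\sigma\sum_{j=1}^nZ_{(\alpha_j,\dots,\alpha_n)}.$$

For $\alpha,\beta,k$ as above, $E(Y_\alpha-Y_\beta)^2=2k\sigma^2$. By (T2), $E\max_{x+V_R}\varphi\ge E\max_\alpha Y_\alpha$.

Now choose a word greedily. Choose $\alpha_n$ to maximize $Z_{(\alpha_n)}$, then $\alpha_{n-1}$ to maximize $Z_{(\alpha_{n-1},\alpha_n)}$, and so on. Each step takes the maximum of $q^4$ new independent variables. Hence $E\max_\alpha Y_\alpha\ge n\sigma\mu(q^4)$, and

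$$E\max_{x+V_R}\varphi\ge\Big(\frac{\log R}{\log b}-2\Big)\,\sigma\,\mu(q^4).$$

As $q\to\infty$, $\sigma\mu(q^4)/\log b\to\sqrt{8\gamma}=m$. Divide by $\log R$, let $R\to\infty$, and then let $q\to\infty$. ∎

## 4. The upper bound in Theorem 1(b)

For a finitely supported lattice function $u$, define a step function on $\mathbb R^4$ by

$$T_Nu(\xi)=\frac{u(\lfloor N\xi\rfloor)}{\log N},\qquad\text{so that}\qquad\|T_Nu\|_{L^2}=\frac{\|u\|_2}{N^2\log N}.$$

The integer part is taken in each coordinate.

**Proposition 5.** Let $a>0$ and $J\ge0$. For $N$ in an infinite set, let $A_N\subset\Omega_N(a)$ be closed convex sets with

$$P_N(A_N)\ge\exp\big(-(J+o(1))(\log N)^2\big).$$

Then there are $u_N\in A_N$ such that a subsequence of $T_Nu_N$ converges weakly in $L^2(\mathbb R^4)$ to a function $h$ with

$$h\in H,\qquad I(h)\le J,\qquad h\ge a\ \text{ a.e. on }D.$$

*Proof.* **Step 1: projection.** Let $\varphi+v$ be the point of $A_N$ nearest to $\varphi$ in $\mathcal H_N$. Then $\|v\|=\operatorname{dist}(\varphi,A_N)$ is a $1$-Lipschitz function of $\varphi$ that vanishes on $A_N$. By (T3) with $t=E\|v\|$,

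$$P_N(A_N)\le\exp\big(-\tfrac12(E\|v\|)^2\big).$$

Put $u_N=Ev=E(\varphi+v)$. This lies in $A_N$, because $A_N$ is closed and convex. Moreover,

$$\|u_N\|\le E\|v\|\le\big(\sqrt{2J}+o(1)\big)\log N.\tag{5}$$

By Lemma 2(ii), the functions $h_N=T_Nu_N$ are bounded in $L^2$. Pass to a subsequence along which they converge weakly, and call the limit $h$. It vanishes a.e. outside $V$.

**Step 2: the energy of $h$.** For a function $\psi$ on $\mathbb R^4$, let

$$L_N\psi(\xi)=\frac{N^2}8\sum_{y\in\mathbb Z^4,\ |y|=1}\big(\psi(\xi+y/N)-\psi(\xi)\big).$$

This operator is symmetric on $L^2$. Also $L_Nh_N=N^2T_N\Delta u_N$, which has $L^2$ norm $\|u_N\|/\log N$. For $\psi\in C_c^\infty(\mathbb R^4)$ we have $L_N\psi\to L\psi$ in $L^2$. So (5) gives

$$\Big|\int h\,L\psi\Big|=\lim\Big|\int h_N\,L_N\psi\Big|=\lim\Big|\int(L_Nh_N)\,\psi\Big|\le\sqrt{2J}\,\|\psi\|_{L^2}.$$

Thus $Lh\in L^2(\mathbb R^4)$ and $I(h)\le J$. By Plancherel's theorem, $h\in H^2(\mathbb R^4)$.

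For $\lambda>1$, the function $h(\lambda\,\cdot)$ has compact support in $(-1,1)^4$, so it belongs to $H$ by mollification. Letting $\lambda\downarrow1$ shows that $h\in H$.

**Step 3: the height of $h$.** Suppose that $x+V_\ell\subset D_N$. Since $\varphi+v\in\Omega_N(a)$, every $y\in x+V_\ell$ satisfies

$$v(x)+\operatorname{osc}v(x)\ge v(y)\ge(a-m)\log N-\varphi_y.$$

Maximize over $y$ and take expectations. The field $-\varphi$ has the same law as $\varphi$, and $\log\ell\sim\log N$. So Lemma 4 gives, uniformly in such $x$,

$$u_N(x)+E\operatorname{osc}v(x)\ge(a-o(1))\log N.\tag{6}$$

Let $\rho_N=T_N(E\operatorname{osc}v)$. By Lemma 2(iii) and (5),

$$\|\rho_N\|_{L^2}\le\frac{E\|\operatorname{osc}v\|_2}{N^2\log N}\le\frac{C\,E\|v\|}{(\log N)^2}\longrightarrow0.$$

Fix a compact set $K\subset U$. Since $\ell=o(N)$, for large $N$ we have $\lfloor N\xi\rfloor+V_\ell\subset D_N$ for all $\xi\in K$. Then (6) says that $h_N+\rho_N\ge a-o(1)$ on $K$. Passing to the weak limit gives $h\ge a$ a.e. on $K$. Since $K$ is arbitrary and $\partial U$ has measure zero, $h\ge a$ a.e. on $D$. ∎

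Take $A_N=\Omega_N(a)$. Suppose that $P_N(\Omega_N(a))\ge e^{-J(\log N)^2}$ for infinitely many $N$. The function $h/a$ given by the proposition is admissible in the definition of $\mathcal C(D)$, so $J\ge I(h)\ge a^2\mathcal C(D)$. Therefore

$$\limsup_{N\to\infty}\frac{\log P_N(\Omega_N(a))}{(\log N)^2}\le-a^2\mathcal C(D).$$

## 5. The lower bound in Theorem 1(b)

Let $h\in C_c^\infty((-1,1)^4)$ satisfy $h\ge1$ on $\overline U$, and put $f(x)=a\,h(x/N)\log N$. Then $f\in\mathcal H_N$. Taylor's formula and Riemann sums give

$$\tfrac12\|f\|^2=\big(a^2I(h)+o(1)\big)(\log N)^2.$$

The set $S=\{u\in\mathcal H_N:\max|u|<m\log N\}$ is symmetric, and $f+S\subset\Omega_N(a)$. Write $(\cdot,\cdot)$ for the inner product of $\mathcal H_N$. A change of variables, followed by the symmetry $\varphi\mapsto-\varphi$, gives

$$P_N(f+S)=e^{-\|f\|^2/2}E\big[\mathbf 1_S\,e^{-(f,\varphi)}\big]=e^{-\|f\|^2/2}E\big[\mathbf 1_S\cosh(f,\varphi)\big]\ge e^{-\|f\|^2/2}P_N(S).$$

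By Theorem 1(a), $P_N(S)\to1$. Hence

$$\liminf_{N\to\infty}\frac{\log P_N(\Omega_N(a))}{(\log N)^2}\ge-a^2I(h).$$

It remains to show that such functions $h$ approximate $h_D$ in $H^2$. Using a partition of unity, choose a smooth compactly supported vector field $X$ on $\mathbb R^4$ that points strictly into $U$ along $\partial U$ and satisfies $X(\xi)=\xi$ near $\partial V$. For small $s>0$, its flow $\Phi_s$ satisfies

$$\Phi_s(\overline U)\subset U,\qquad\Phi_s^{-1}(V)\subset(-1,1)^4.$$

So $h_D\circ\Phi_s$ has compact support in $(-1,1)^4$ and is at least $1$ a.e. on a neighbourhood of $\overline U$. Its mollifications at small scales are therefore functions $h$ of the required kind, and they converge to it in $H^2$.

Finally, $h_D\circ\Phi_s\to h_D$ in $H^2$ as $s\to0$. Indeed, this convergence is clear for functions in $C_c^\infty$. It extends by density, because composition with $\Phi_s$ is bounded on $H^2$ uniformly in $0\le s\le1$.

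Thus $I(h)$ can be taken arbitrarily close to $\mathcal C(D)$. This completes the proof of Theorem 1. ∎

## 6. Supplement: the shape of the conditioned field

Fix $\varepsilon>0$. Let $\bar u(x)$ denote the average of $u$ over the box $x+V_{\varepsilon N/2}$. Let $\bar h_D(\xi)$ denote the average of $h_D$ over the cube $Q(\xi)=\xi+[-\varepsilon/2,\varepsilon/2]^4$. The function $\bar h_D$ is continuous.

**Theorem 6.** For every $\eta>0$,

$$\lim_{N\to\infty}\ \sup_{x\in V_N}P_N\left(\Big|\frac{\bar\varphi(x)}{\log N}-m\,\bar h_D(x/N)\Big|\ge\eta\ \middle|\ \Omega_N^+\right)=0.$$

*Proof.* Suppose not. Then, along a subsequence, there are points $x_N$ with $x_N/N\to\xi$ and a fixed sign $\tau\in\{-1,1\}$ such that the closed convex sets

$$A_N=\Big\{u\in\Omega_N^+:\ \tau\Big(\frac{\bar u(x_N)}{\log N}-m\,\bar h_D(\xi)\Big)\ge\frac\eta2\Big\}$$

have $P_N(A_N\mid\Omega_N^+)$ bounded away from zero. By Theorem 1(b), Proposition 5 applies with $a=m$ and $J=m^2\mathcal C(D)$. By uniqueness of the minimizer, the limit it provides is $h=mh_D$.

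Now $\bar u_N(x_N)/\log N=\int(T_Nu_N)\,\psi_N$, where $\psi_N$ is the normalized indicator of a cube and $\psi_N\to\varepsilon^{-4}\mathbf 1_{Q(\xi)}$ in $L^2$. Hence $\bar u_N(x_N)/\log N\to m\bar h_D(\xi)$ along a subsequence. This contradicts $u_N\in A_N$. ∎

If $x_N+V_{\varepsilon N/2}\subset D_N$ and $x_N/N\to\xi$, then $Q(\xi)\subset\overline U$, so $\bar h_D(\xi)\ge1$. Theorem 6 therefore implies Proposition 1.4 of [K]:

$$\lim_{N\to\infty}\ \sup_{x:\ x+V_{\varepsilon N/2}\subset D_N}P_N\big(\bar\varphi(x)\le(m-\eta)\log N\ \big|\ \Omega_N^+\big)=0.$$

**Remark 7.** A matching upper bound $(m+\eta)\log N$ for these averages is stated as an expectation in [K]. It fails in general, because $h_D$ need not equal $1$ on $D$. The analogous non-flatness in $d\ge5$ is pointed out in [FFM].

To see this, let $D$ be the ball of radius $r<1/4$ about the origin, and suppose that $h_D=1$ a.e. on $D$. Fix $\chi\in C_c^\infty((-1,1)^4)$ with $\chi(\xi)=1$ for $|\xi|\le1/2$. Choose a smooth $\psi$ that equals $r^2|\xi|^{-2}\chi(\xi)$ outside $D$ and is at least $1$ on $D$. Since $|\xi|^{-2}$ is harmonic away from the origin, $\|L\psi\|_{L^2(D^c)}\le Cr^2$.

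The minimality of $h_D$, together with $Lh_D=0$ a.e. on $D$, gives

$$\|Lh_D\|_{L^2}^2\le\int Lh_D\,L\psi\le Cr^2\|Lh_D\|_{L^2}.$$

By the Sobolev inequality, $r\le C\|h_D\|_{L^4}\le C\|Lh_D\|_{L^2}\le Cr^2$. This is false for small $r$.

So for small balls, $h_D>1$ on a subset of $D$ of positive measure, and $h_D$ has average greater than $1$ on some cube in the interior of $D$. By Theorem 6, for some $\eta>0$ the average of the conditioned field over the corresponding box exceeds $(m+\eta)\log N$ with probability tending to one.
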